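\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hr}{\operatorname{hr}}
\begin{document}

\begin{center}
{\Large\bf Projection Averages and Sharp Sobolev Inequalities\\[1mm] beyond Zonoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} Kniefacz and Schuster asked whether their sharp $L^p$ Sobolev inequalities for averaged gradient projections remain true for norms that do not come from $L^p$ zonoids. An affirmative answer is given, in every $\R^n$, for all two-dimensional norms and all $p$, and for all three-dimensional norms when $p=1$. For $p\le2$, it is also given for all norms of dimension at most the Hurwitz--Radon number of $n$, hence for every norm on $\R^4$ and $\R^8$. All extremal functions are determined. The underlying geometric results are Petty and Busemann--Petty inequalities on the rotation group.
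\end{quote}

\section{Introduction}

The strongest forms of the Sobolev inequality measure the gradient one direction at a time and then take a mean of negative order. Their common ancestor is the inequality of Aubin \cite{Au} and Talenti \cite{Ta}: if $1\le p<n$, $p^*=np/(n-p)$, and $f$ belongs to the homogeneous Sobolev space $\dot W^{1,p}(\R^n)$, then
\begin{equation}\label{sob}
\|\nabla f\|_p\ge a_{n,p}\|f\|_{p^*},
\end{equation}
where $a_{n,p}$ denotes the best constant. For $p>1$, the nonzero extremals are
\begin{equation}\label{bubble}
f(x)=\pm\big(a+b\|x-x_0\|^{p/(p-1)}\big)^{1-n/p},\qquad a,b>0,\ x_0\in\R^n
\end{equation}
(see \cite{CNV}). For $p=1$, they lie in $BV(\R^n)$ and are the multiples of characteristic functions of balls.

Zhang \cite{Zh} and Lutwak, Yang, and Zhang \cite{LYZ02} strengthened (\ref{sob}) to an affine invariant inequality involving a mean of order $-n$ over one-dimensional projections of $\nabla f$. Its geometric source is the projection inequality of Petty \cite{Pe} and its $L^p$ version \cite{LYZ00}. Haberl and Schuster \cite{HS} and Kniefacz and Schuster \cite{KS} passed to $i$-dimensional projections, measured in any norm that is the support function of an $L^p$ zonoid. Such a body is an $L^p$ sum of segments, so Jensen's inequality leads back to the affine case. It is asked in \cite[Section 4]{KS} whether the zonoid hypothesis can be dropped.

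To state the question, let $n\ge3$ and let $E_i$ be the span of the first $i$ vectors of the standard basis $e_1,\dots,e_n$. Integrals over spheres and over $\SO(n)$ refer to the invariant probability measures, unless another measure is indicated.

\medskip\noindent{\bf Definition} {\it Let $2\le i\le n$, let $L\subseteq E_i$ be an $i$-dimensional convex body containing the origin, and let $h(L,\cdot)$ be its support function. Put
\[M_p(L)=\Big(\int_{\Sp^{n-1}}h(L,\theta)^p\,d\theta\Big)^{1/p},\quad
\mathcal E_{L,p}(f)=\Big(\int_{\SO(n)}\!\Big(\int_{\R^n}h(\phi L,\nabla f)^p\,dx\Big)^{\!-n/p}d\phi\Big)^{\!-1/n}.\]
For $p=1$ and $f\in BV(\R^n)$, the inner integral means $\int h(\phi L,\sigma_f)\,d|Df|$, where $Df=\sigma_f|Df|$.}

\medskip
The question is whether $\mathcal E_{L,p}(f)\ge M_p(L)a_{n,p}\|f\|_{p^*}$ for origin-symmetric $L$. Since $\mathcal E_{L,p}(f)\le M_p(L)\|\nabla f\|_p$ by Jensen's inequality, every such estimate implies (\ref{sob}).

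Write $n=2^{4a+b}k$ with $k$ odd and $0\le b\le3$, and let $\hr(n)=8a+2^b$ be the Hurwitz--Radon number. Our results cover three cases:
\begin{itemize}
\item[(A)] $i=2$ and $p\ge1$;
\item[(B)] $i=3$ and $p=1$;
\item[(C)] $2\le i\le\hr(n)$ and $1\le p\le2$.
\end{itemize}

\begin{satz}\label{t1}
Assume (A), (B), or (C). Let $L$ be origin-symmetric and $p<n$. Then every nonzero $f\in\dot W^{1,p}(\R^n)$, and for $p=1$ every nonzero $f\in BV(\R^n)$, satisfies
\[\mathcal E_{L,p}(f)\ge M_p(L)\,a_{n,p}\,\|f\|_{p^*}.\]
Equality holds exactly for the functions (\ref{bubble}) when $p>1$, and exactly for the multiples of characteristic functions of balls when $p=1$.
\end{satz}

Symmetric bodies that are not $L^p$ zonoids first occur in dimension two when $p>1$ (a square) and in dimension three when $p=1$ (an octahedron). Thus Theorem \ref{t1} settles the first open case for every $p$ and $n$. The problem in \cite{KS} is posed for $i\le n-1$, so it is now completely solved in $\R^3$. As $\hr(4)=4$ and $\hr(8)=8$, it is also solved for $p\le2$ in $\R^4$ and $\R^8$. The remaining triples $(n,i,p)$ are not decided here.

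The geometric form of Theorem \ref{t1} needs no symmetry. We write $|K|$ for volume, $\omega_n=|\Bn|$ for the volume of the unit ball, and $V_p$ for the $L^p$ mixed volume.

\begin{satz}\label{t2}
Assume (A), (B), or (C). If $K\subseteq\R^n$ is a convex body with the origin in its interior, then
\[\Big(\int_{\SO(n)}V_p(K,\phi L)^{-n/p}\,d\phi\Big)^{-p/n}\ge\omega_n^{p/n}M_p(L)^p\,|K|^{(n-p)/n}.\]
Equality holds exactly for balls $K$, which must be centered at the origin if $p>1$.
\end{satz}

In particular, in $\R^3$, $\R^4$, and $\R^8$, Petty's inequality remains true when the rotating segment is replaced by \emph{any} convex body. Both theorems follow from an analogue of the Busemann--Petty centroid inequality.

\begin{satz}\label{t3}
Assume (A), (B), or (C). For a positive continuous function $\varrho$ on $\SO(n)$, define $Z_\varrho$ by $h(Z_\varrho,\cdot)^p=\int\varrho(\phi)\,h(\phi L,\cdot)^p\,d\phi$. Then
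\begin{equation}\label{cent}
|Z_\varrho|^{p/n}\ge\omega_n^{p/n}M_p(L)^p\Big(\int_{\SO(n)}\varrho^{\,n/(n+p)}\,d\phi\Big)^{(n+p)/n},
\end{equation}
with equality if and only if $\varrho$ is constant.
\end{satz}

The closest earlier result for arbitrary $L$ is due to Haddad, Langharst, Putterman, Roysdon, and Ye \cite{HLPRY}, who average over \emph{all} $n\times i$ matrices. Their proof uses Steiner symmetrization, which changes a matrix by a term of rank one and so does not preserve multiples of orthonormal frames. Nor can the method of \cite{HS,KS} be extended, because the new inequalities are not dominated by the affine one (see the end of Section 4).

In cases (A) and (B), we deform a domain in the cone over $\SO(n)$ along the gradient of its torsion function. This is the velocity of a Hele-Shaw flow with uniform source (cf.\ \cite{STW}); neither the flow nor the idea of using it to round a set is claimed as new. The main step, Proposition \ref{key}, is a pointwise bound reminiscent of the Aronson--B\'enilan estimate \cite{ArB}. It rests on the fact that the cone carries a Laplacian which acts isotropically on each column of a matrix.

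In case (C), we use Brenier's map, following the tradition of \cite{Ba,CNV}, on a linear space of conformal matrices. For $i=2$, such spaces underlie the complex projection bodies of Abardia and Bernig \cite{AB} and Haberl's complex Petty inequality \cite{Ha}.

\section{Background material}

We collect the known results that will be used. The reference for convex bodies is \cite{Sch}.

Let $K$ contain the origin in its interior and let $S(K,\cdot)$ be its surface area measure. For a convex body $Z$ containing the origin,
\[V_p(K,Z)=\frac1n\int_{\Sp^{n-1}}h(Z,\nu)^p\,h(K,\nu)^{1-p}\,dS(K,\nu).\]
If $Z$ also has the origin in its interior, the $L^p$ Minkowski inequality \cite{Lu} states that
\begin{equation}\label{mink}
V_p(K,Z)\ge|K|^{(n-p)/n}|Z|^{p/n}.
\end{equation}
Equality holds exactly for homothets when $p=1$, and for dilates when $p>1$. We also need Aleksandrov's variational formula: if $(h(K_\lambda,\cdot)-h(K,\cdot))/\lambda\to g$ uniformly as $\lambda\downarrow0$, then $(|K_\lambda|-|K|)/\lambda\to\int g\,dS(K,\cdot)$.

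For an origin-symmetric body $Z$ with interior points and $1\le p<n$, the anisotropic Sobolev inequality \cite{CNV} reads
\begin{equation}\label{aniso}
\int_{\R^n}h(Z,\nabla f)^p\,dx\ge(|Z|/\omega_n)^{p/n}a_{n,p}^p\|f\|_{p^*}^p.
\end{equation}
For $p=1$, it extends to $BV(\R^n)$.

Let $\gamma$ and $\mu$ be positive probability densities on $\R^n$. By Brenier \cite{Br} and McCann \cite{Mc}, there is a convex function $\chi$ whose gradient pushes $\gamma$ to $\mu$. The density $S$ of the absolutely continuous part of $D^2\chi$ satisfies $\det S=\gamma/\mu(\nabla\chi)$ almost everywhere. Minkowski's determinant inequality says that $\det^{1/n}$ is superadditive on positive definite matrices, with equality only for proportional ones.

By the Hurwitz--Radon theorem (see \cite{Sh}), for $i\le\hr(n)$ there are orthogonal $n\times n$ matrices $U_1,\dots,U_i$ such that $R_a=\sum a_kU_k$ is orthogonal for each unit vector $a\in\R^i$. Define $T_x:\R^i\to\R^n$ by $T_xa=R_ax$. Then $T_\theta$ is an isometry for $\theta\in\Sp^{n-1}$. Since the vectors $U_k^Ty$ are orthogonal and of length $\|y\|$,
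\begin{equation}\label{hur}
\sum_{l=1}^nT_{e_l}^Ty\otimes T_{e_l}^Ty=\|y\|^2I,\qquad y\in\R^n.
\end{equation}

Finally, put $H_L=h(L,\cdot)^p$. We regard it as a function on $E_i=\R^i$, or as a function on $\R^n$ of the first $i$ coordinates. By homogeneity, its Hessian measure on $\R^i$ has the polar form
\begin{equation}\label{polar}
D^2H_L=t^{\,i+p-3}\,dt\;J(d\theta),\qquad t>0,\ \theta\in\Sp^{i-1},
\end{equation}
with $J$ a positive semidefinite matrix measure. The matrix $J(\Sp^{i-1})$ is positive definite. Otherwise the nonnegative function $H_L$ would be affine, hence constant, along all lines in some direction, contrary to $\dim L=i$.

\section{Auxiliary results}

We begin with a class of convex integrands. We then prove a centroid inequality for this class on the cone over $\SO(n)$, and end with the transport argument needed in case (C).

Call $H:\R^n\to\R$ \emph{admissible} if $H(0)=0$, $\|\nabla H(v)\|\le C\|v\|$, and there is a smooth function $W(v,\sigma)$ on $\R^n\times\R$, even in $\sigma$, such that $D^2W\ge\delta I$ for some $\delta>0$ and
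\begin{equation}\label{epd}
W(\cdot,0)=H,\qquad W_{\sigma\sigma}+\sigma^{-1}W_\sigma=\Delta_vW.
\end{equation}
This is an Euler--Poisson--Darboux equation. For example, $H=\|v\|^2$ is admissible, with $W=\|v\|^2+n\sigma^2/2$.

When $p=1$, translating $L$ only translates $Z_\varrho$ and does not change $M_1(L)$. In this case we may therefore assume that the Steiner point of $L$, that is, the mean of $\nabla H_L$ over the unit ball, is the origin. Let $\Pi$ be the orthogonal projection onto $E_i$.

\begin{lem}\label{ext}
In cases (A) and (B), there are admissible $H_j$, with extensions $W_j$, that have the following properties.
\begin{itemize}
\item[(i)] $W_j$ converges locally uniformly to a convex, positively $p$-homogeneous function $W$ with $W(\cdot,0)=H_L$ and $W(0,1)>0$. Moreover, $\nabla H_j\to\nabla H_L$ in $L^2_{\rm loc}$.
\item[(ii)] For each compact $I_0\subset(0,\infty)$ there is $c>0$ such that $D_v^2W_j\ge c\,\Pi$ whenever $\sigma\in I_0$, $\|v\|\le\sigma/2$, and $j$ is large.
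\end{itemize}
\end{lem}

\begin{proof}
We work in $\R^i$. For $\theta\in\Sp^{i-1}$, write $b=v\cdot\theta$ and $D=\sigma^2-\|v\|^2+b^2$, so that $\sigma^2-\|t\theta-v\|^2=D-(t-b)^2$.

In case (A), let $W(v,\sigma)=\int_{\Sp^1}H_L(v+\sigma\theta)\,d\theta$. This function is convex, and circular means of smooth functions solve (\ref{epd}) by Darboux's equation. By (\ref{polar}), on $\{\|v\|<\sigma\}$,
\begin{equation}\label{hessA}
D_v^2W=\frac1{2\pi}\int(b+\sqrt D)^{p-1}D^{-1/2}\,J(d\theta).
\end{equation}

In case (B), let $W^*(v,\sigma)$ be the mean of $H_L(v+\sigma\theta')$ over $\theta\in\Sp^3$, where $\theta'$ is the projection of $\theta$ to $\R^3$. Put
\[W=W^*+\tfrac\sigma2W^*_\sigma=\frac1{2\sigma}\,\partial_\sigma(\sigma^2W^*).\]
For smooth data, $W^*$ solves $W^*_{\sigma\sigma}+3\sigma^{-1}W^*_\sigma=\Delta_vW^*$, and Weinstein's recursion \cite{We} shows that $W$ solves (\ref{epd}). (The Fourier multipliers of $W^*$ and $W$ are the Bessel functions $2J_1(t)/t$ and $J_0(t)$.)

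The convexity of $W$ comes from the homogeneity of $H_L$. Indeed,
\[\sigma^2W^*(v,\sigma)=\pi^{-2}\int_{\|y-v\|<\sigma}H_L(y)\,(\sigma^2-\|y-v\|^2)^{-1/2}\,dy.\]
By (\ref{polar}) and the substitution $t=b+\sqrt D\cos\alpha$, the Hessian of this function in $v$ has density
\[\pi^{-2}\int k\,J(d\theta),\qquad k=1_{\{D>0\}}\int_0^\pi(b+\sqrt D\cos\alpha)_+\,d\alpha.\]
The last integral is an even convex function of $\sqrt D$. Hence $k$ is nondecreasing in $\sigma>0$. Consequently, the difference quotients of $\sigma^2W^*$ in $\sigma$ are convex in $v$, and so is $W(\cdot,\sigma)$. Since $W(v,\sigma)=\sigma W(v/\sigma,1)$, the function $W$ is jointly convex for $\sigma>0$. Differentiating $k$ gives, on $\{\|v\|<\sigma\}$,
\begin{equation}\label{hessB}
D_v^2W=\frac1{2\pi^2}\int\frac{\sqrt{\sigma^2-\|v\|^2}}{D}\,J(d\theta).
\end{equation}

We now construct $H_j$. If $p>1$, first replace $H_L$ by its largest $j$-Lipschitz minorant on $\R^2$; this is convex and equals $H_L$ on balls exhausting $\R^2$. In all cases, convolve with a radial mollifier of width $1/j$, and subtract the value and the linear part at the origin. Both tend to zero. Finally, regard the result as a function on $\R^n$ and add $\|v\|^2/j$.

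The formulas above commute with mollification in $v$. They therefore provide smooth extensions $W_j$ that are even in $\sigma$ and uniformly convex for $\sigma\ne0$, hence everywhere. Property (i) is clear, and (ii) follows from (\ref{hessA}), (\ref{hessB}), and $J(\Sp^{i-1})>0$.
\end{proof}

Next, consider the cone $\mathcal C=\{A=r\phi:\ r>0,\ \phi\in\SO(n)\}$ with the measure $dA=r^{n-1}dr\,d\phi$. For $a<b$, let $X_{ab}=e_ae_b^T-e_be_a^T$, and write $X_{ab}f$ for the derivative of $f(Ae^{tX_{ab}})$ at $t=0$. Put
\[\Gamma(f,g)=f_rg_r+r^{-2}\sum_{a<b}X_{ab}f\,X_{ab}g.\]
The associated elliptic operator is $\mathcal L=\partial_r^2+\frac{n-1}r\partial_r+r^{-2}\sum X_{ab}^2$. As the matrices satisfy $\sum X_{ab}^2=-(n-1)I$, every linear function of $A$ is annihilated by $\mathcal L$.

For $\xi,\eta\in\R^n$, put $\xi'=\phi^T\xi$ and $\eta'=\phi^T\eta$. A direct computation gives
\[\Gamma\big((A^T\eta)_a,(A^T\xi)_c\big)=(\eta\cdot\xi)\delta_{ac}+\eta'_a\xi'_c-\eta'_c\xi'_a.\]
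Thus every \emph{symmetric} matrix $P$ satisfies
\begin{equation}\label{iso}
\sum_{a,c}P_{ac}\,\Gamma\big((A^T\eta)_a,(A^T\xi)_c\big)=(\eta\cdot\xi)\tr P.
\end{equation}

A \emph{star domain} is a set $\Omega=\{r<R(\phi)\}$ with $R$ positive and continuous. It is a \emph{ball} if $R$ is constant. Let $H_0^1(\Omega)$ be the completion, with respect to $\int\Gamma(f,f)$, of the Lipschitz functions with compact support in $\Omega\cup\{0\}$. Its elements vanish at $r=R(\phi)$ on almost every ray, and the Poincar\'e inequality holds along rays. The \emph{torsion function} $u\in H^1_0(\Omega)$ is defined by
\begin{equation}\label{tor}
\int_\Omega\Gamma(u,f)\,dA=\int_\Omega f\,dA\qquad\text{for all }f\in H_0^1(\Omega).
\end{equation}
It solves $\mathcal Lu=-1$ and is positive and real analytic in $\Omega$. By comparison with balls, $\min R^2-r^2\le2nu\le\max R^2-r^2$.

Define the matrix field
\[B=-\phi(u_rI+Y),\qquad Y=r^{-1}\sum_{a<b}(X_{ab}u)\,X_{ab}.\]
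Then $-\Gamma(u,g)$ is the derivative in direction $B$ of any differentiable function $g$ on matrices. As $Y$ is skew-symmetric, $B^TB=u_r^2I+Y^TY$ and $Y^TY\le\sum_{a<b}Y_{ab}^2\,I$. Therefore
\begin{equation}\label{left}
\Lambda:=\Gamma(u,u)I-B^TB=\sum_{a<b}Y_{ab}^2\,I-Y^TY\ge0.
\end{equation}

\begin{lem}\label{ident}
Let $H$ be admissible and let $\Omega$ be a star domain. For $(\xi,s)\in\R^n\times\R$, put
\[\Phi(\xi,s)=\int_\Omega W\big(A^T\xi,s\sqrt{2u}\big)\,dA,\qquad m=\Phi_s/s.\]
Then $\Phi$ is smooth, uniformly convex, and even in $s$, and $m$ is smooth and positive. With the derivatives of $W$ evaluated at $(A^T\xi,s\sqrt{2u})$,
\begin{align}
\int_\Omega B\,\nabla_vW\,dA&=m\,\xi,\label{id1}\\
\int_\Omega\Gamma(u,u)\,\Delta_vW\,dA&=m+\|\xi\|^2m_s/s\qquad(s>0).\label{id2}
\end{align}
\end{lem}

\begin{proof}
The first assertions follow from the properties of $W$ and the boundedness of $u$. Fix $s>0$ and let
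\[\Theta(v,t)=\int_0^t\nabla_vW\big(v,s\sqrt{2t'}\big)\,dt'.\]
The matrix $D_v\Theta$ is symmetric. By (\ref{epd}), its trace is
\[\vartheta(v,t)=\int_0^t\Delta_vW\big(v,s\sqrt{2t'}\big)\,dt'=\frac{\sqrt{2t}}s\,W_\sigma\big(v,s\sqrt{2t}\big).\]
Hence $\int_\Omega\vartheta(A^T\xi,u)\,dA=m$. Both $\Theta$ and $\vartheta$ are $C^1$ and vanish at $t=0$. So their compositions with $(A^T\xi,u)$ belong to $H_0^1(\Omega)$.

Since linear functions are $\mathcal L$-harmonic, the chain rule and (\ref{iso}) give, for $\eta\in\R^n$,
\[0=\sum_a\int_\Omega\Gamma\big(\Theta_a(A^T\xi,u),(A^T\eta)_a\big)\,dA=-\int_\Omega B^T\eta\cdot\nabla_vW\,dA+(\eta\cdot\xi)\,m.\]
This is (\ref{id1}), which extends to $s=0$ by continuity. Differentiating it in $s$ yields
\begin{equation}\label{id3}
\int_\Omega\sqrt{2u}\,B\,\nabla_vW_\sigma\,dA=m_s\,\xi.
\end{equation}
Now take $f=\vartheta(A^T\xi,u)$ in (\ref{tor}). This gives
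\[m=\int_\Omega\Gamma(u,u)\Delta_vW\,dA-\frac1s\int_\Omega\sqrt{2u}\,B^T\xi\cdot\nabla_vW_\sigma\,dA,\]
and (\ref{id2}) follows from (\ref{id3}).
\end{proof}

Let $\mathcal F$ be the set of measurable $f:\mathcal C\to[0,1]$ with $0<\int fr^2\,dA<\infty$. For admissible $H$ and $f\in\mathcal F$, define
\[\Phi_f(\xi)=\int_{\mathcal C}f(A)H(A^T\xi)\,dA,\qquad Z(f)=\{\Phi_f\le1\}^\circ.\]
The function $\Phi_f$ is convex, $C^1$, and comparable to $\|\xi\|^2$. Thus $Z=Z(f)$ is a convex body with the origin in its interior. For $\nu\in\Sp^{n-1}$, put $\xi_\nu=\nu/h(Z,\nu)$ and $N_\nu=\nabla\Phi_f(\xi_\nu)\cdot\xi_\nu\ge1$, and let
\begin{equation}\label{defG}
G_f(A)=\int_{\Sp^{n-1}}\frac{h(Z,\nu)}{N_\nu}\,H(A^T\xi_\nu)\,dS(Z,\nu).
\end{equation}
Differentiate the relation $\Phi_f(\xi_\nu)=1$ with respect to $f$ and apply Aleksandrov's formula. For $f'\in\mathcal F$, we obtain
\begin{equation}\label{var}
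\frac{d}{d\lambda}\Big|_{0^+}\big|Z(f+\lambda(f'-f))\big|=\int(f'-f)\,G_f\,dA.
\end{equation}
The definition of $N_\nu$ also shows that
\begin{equation}\label{scale}
\int f\,r\,\partial_rG_f\,dA=\int h(Z,\nu)\,dS(Z,\nu)=n|Z|.
\end{equation}

Let $f=1_\Omega$ and let $\Phi$ be as in Lemma \ref{ident}. The body $\widehat Z=\{\Phi\le1\}^\circ\subseteq\R^{n+1}$ is smooth and has positive curvature. It is symmetric about $\R^n$, and its projection to $\R^n$ is $Z$. Its upper boundary is the graph of a concave function $z$ on $Z$. To each $x\in Z$ corresponds the unique point $(\xi,s)\in\{\Phi=1\}$ with $x\cdot\xi+z(x)s=1$. This point depends continuously on $x$. In the interior of $Z$ it depends smoothly on $x$, and there $s>0$ and
\begin{equation}\label{dual}
\nabla\Phi(\xi,s)=N\,(x,z),\qquad\nabla z=-\xi/s,\qquad m=Nz/s,
\end{equation}
where $N=\nabla\Phi\cdot(\xi,s)$.

\begin{prop}\label{key}
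Let $\mathcal R(x)=\int_\Omega\tr(\Lambda\,D_v^2W)\,dA\ge0$, evaluated at the point $(\xi,s)$ that corresponds to $x$. Then, in the interior of $Z$,
\begin{equation}\label{ab}
1+\Delta(z^2/2)\ge\mathcal R/m.
\end{equation}
Consequently,
\begin{equation}\label{keyineq}
-\int_\Omega\Gamma(u,G_f)\,dA\le|Z|-\int_Z\frac{\mathcal R}m\,dx.
\end{equation}
\end{prop}

\begin{proof}
Write $\partial_k=\partial/\partial x_k$. For $1\le k\le n$, define vectors in $\R^{n+1}$, depending on $A$, by
\[\alpha_k=\big(A^T\partial_k\xi,\ \sqrt{2u}\,\partial_ks\big),\qquad\beta_k=\big(-B^Te_k,\ \sqrt{2u}\,\xi_k/s\big).\]
Let $[\alpha,\beta]=\int_\Omega D^2W(\alpha,\beta)\,dA$. This form is positive semidefinite. We compute three of its values.

First, $[\alpha_k,\alpha_k]=\partial_k(\xi,s)\cdot\partial_k\big(N(x,z)\big)$ by (\ref{dual}). Since $\Phi=1$ along $(\xi,s)$, the vector $\partial_k(\xi,s)$ is orthogonal to $(x,z)$. Hence
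\[[\alpha_k,\alpha_k]=N\big(\partial_k\xi_k-\xi_k\,\partial_ks/s\big)=Ns\,\partial_k(\xi_k/s)=-Ns\,\partial_k^2z.\]

Second, (\ref{id1}) shows that $\int_\Omega\nabla W\cdot\beta_k\,dA=-m\xi_k+\Phi_s\xi_k/s=0$ identically in $x$. Applying $\partial_k$, we get
\[[\alpha_k,\beta_k]=-\Phi_s\,\partial_k(\xi_k/s)=ms\,\partial_k^2z.\]

Third, by (\ref{left}), (\ref{id2}), (\ref{id3}), and $\Phi_{ss}=m+sm_s$,
\begin{align*}
\sum_k[\beta_k,\beta_k]&=\int_\Omega\tr(B^TB\,D_v^2W)\,dA-\frac{2m_s\|\xi\|^2}s+\frac{\Phi_{ss}\|\xi\|^2}{s^2}\\
&=m\big(1+\|\xi\|^2/s^2\big)-\mathcal R=m\big(1+\|\nabla z\|^2\big)-\mathcal R.
\end{align*}

Using $Nz=ms$, we conclude that
\[0\le\sum_k\Big[\frac zs\alpha_k+\beta_k,\frac zs\alpha_k+\beta_k\Big]=m\big(z\Delta z+1+\|\nabla z\|^2\big)-\mathcal R.\]
This is (\ref{ab}).

By (\ref{dual}), $-\nabla(z^2/2)=m\xi/N$, which extends continuously to $Z$. At the point of $\partial Z$ with normal $\nu$, we have $(\xi,s)=(\xi_\nu,0)$. Moreover, by (\ref{id1}), $-\int_\Omega\Gamma(u,H(A^T\xi_\nu))\,dA=m\|\xi_\nu\|^2$. Therefore, by the divergence theorem,
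\[-\int_\Omega\Gamma(u,G_f)\,dA=\int\frac{m\,\xi_\nu\cdot\nu}{N_\nu}\,dS(Z,\nu)=-\int_Z\Delta(z^2/2)\,dx.\]
Now (\ref{keyineq}) follows from (\ref{ab}).
\end{proof}

One more identity is needed. Suppose that a star domain has the form $\Omega=\{Q<c\}$, where $Q$ is a locally Lipschitz function on matrices. Then $c-Q\in H_0^1(\Omega)$. By (\ref{tor}) and an integration by parts along rays,
\begin{equation}\label{stat}
-\int_\Omega\Gamma(u,Q)\,dA=\int_\Omega(c-Q)\,dA=\frac1n\int_\Omega r\,Q_r\,dA.
\end{equation}

\begin{theorem}\label{orl}
Let $H$ be admissible and $f\in\mathcal F$. If $\Omega^*\subseteq\mathcal C$ is the ball of measure $\int f\,dA$, then $|Z(f)|\ge|Z(1_{\Omega^*})|$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. We minimize $|Z(f)|+\varepsilon\int fr^2\,dA$ over all $f\in\mathcal F$ with the given integral.

A minimizing sequence $f_j$ has bounded second moments. After passing to a subsequence, it converges weakly$^*$ to some $f$ with the same integral, and the bounded bodies $Z(f_j)$ converge as well. Second moments are lower semicontinuous, and $\Phi_f\le\liminf\Phi_{f_j}$. Hence $Z(f)\subseteq\lim Z(f_j)$, and $f$ is a minimizer.

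By (\ref{var}), $f$ also minimizes $\int fQ\,dA$, where $Q=G_f+\varepsilon r^2$. The function $G_f$ is convex, nonnegative, and zero at the origin. So $Q$ increases strictly to infinity along rays. It follows that $f=1_\Omega$ for a star domain $\Omega=\{Q<c\}$.

By (\ref{stat}) and (\ref{scale}),
\[-\int_\Omega\Gamma(u,G_f)\,dA-2\varepsilon\int_\Omega ru_r\,dA=|Z(f)|+\frac{2\varepsilon}n\int_\Omega r^2\,dA.\]
Together with (\ref{keyineq}), this gives $\int_\Omega(ru_r+r^2/n)\,dA\le0$. On the other hand, $\int\Gamma(u,u)=\int u=-\frac1n\int ru_r$, and so
\[\int_\Omega\Gamma\Big(u+\frac{r^2}{2n},u+\frac{r^2}{2n}\Big)\,dA=\frac1n\int_\Omega\Big(ru_r+\frac{r^2}n\Big)\,dA\le0.\]
Thus $u+r^2/2n$ is constant on the connected set $\Omega$. As $u$ vanishes at $r=R(\phi)$, we get $\Omega=\Omega^*$. So $1_{\Omega^*}$ is a minimizer for every $\varepsilon>0$. Letting $\varepsilon\to0$ finishes the proof.
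\end{proof}

For case (C), we prove a stronger inequality, in which only the sphere of frames $\{T_\theta\}$ is averaged.

\begin{theorem}\label{cliff}
Assume (C). Let $g>0$ be continuous on $\Sp^{n-1}$, and define $Y_g$ by $h(Y_g,\xi)^p=\int g(\theta)H_L(T_\theta^T\xi)\,d\theta$. Then
\[|Y_g|^{p/n}\ge\omega_n^{p/n}M_p(L)^p\Big(\int_{\Sp^{n-1}}g^{n/(n+p)}\,d\theta\Big)^{(n+p)/n}.\]
Moreover, there are orthonormal $a,a'\in\R^i$, independent of $g$, with the following property. If equality holds, then $g^{1/(n+p)}$ is the radial function of $S\Bn$ for a positive definite matrix $S$, and $Y_g$ is a dilate of $\Sigma\Bn$, where $\Sigma=R_aSR_a^T=R_{a'}SR_{a'}^T$.
\end{theorem}

\begin{proof}
We may assume that $\int g^{n/(n+p)}=1$. Let $\|\cdot\|_g$ be the gauge of the star body with radial function $g^{1/(n+p)}$, which has volume $\omega_n$. Let $w$ be a standard Gaussian vector in $\R^n$, with density $\gamma$. Let $x=\nabla\chi(w)$ be its Brenier image with density $(2\pi)^{-n/2}e^{-\|x\|_g^2/2}$. Then $\|x\|_g$ has the same law as $\|w\|$, and
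\begin{equation}\label{ma}
\det S(w)=e^{(\|x\|_g^2-\|w\|^2)/2}.
\end{equation}

Let $\eta$ be an independent standard Gaussian vector in $\R^i$. Put $H_\tau(v)=\mathbb E\,H_L(v+\sqrt\tau\,\eta)$ and $\kappa=H_1(0)=M_p(L)^p\,\mathbb E\|w\|^p$. For $\|y\|<1$, define
\[\Xi(y)=\mathbb E\big[T_x\nabla H_\tau(T_w^Ty)\big],\qquad\tau=1-\|y\|^2.\]
By (\ref{hur}), $T_w^Ty+\sqrt\tau\,\eta$ is a standard Gaussian vector. Also, $v'\cdot\nabla H_L(v)\le p\,h(L,v')\,h(L,v)^{p-1}$ for almost every $v$. So H\"older's inequality and polar coordinates give
\[\Xi(y)\cdot\xi\le p\,\kappa^{1-1/p}\big(\mathbb E\,H_L(T_x^T\xi)\big)^{1/p}=\frac{p\kappa}{M_p(L)}\,h(Y_g,\xi).\]
Thus $\Xi$ takes values in $(p\kappa/M_p(L))Y_g$. It remains to show that its image has volume at least $\omega_n(p\kappa)^n$.

Write $P=D^2H_\tau(T_w^Ty)$, which is positive definite by (\ref{polar}), and $T_l=T_{e_l}$. For $b\in\R^n$, we have
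\begin{align*}
\gamma(w)\,\partial_b\big[\nabla H_\tau(T_w^Ty)\big]&=\gamma(w)\big(PT_w^Tb-(y\cdot b)\,\nabla\Delta H_\tau(T_w^Ty)\big)\\
&=-\sum_l\frac{\partial}{\partial w_l}\big(\gamma(w)\,PT_l^Tb\big),
\end{align*}
where $\partial_b$ acts on $y$. The first equality uses $\partial_\tau H_\tau=\frac12\Delta H_\tau$. The second uses the polarized form of (\ref{hur}) and the symmetry of third derivatives.

As $\nabla\chi$ has all Gaussian moments, we may integrate by parts in $w$ and obtain
\[D\Xi(y)=\sum_{k,l}\int T_kPT_l^T\,\gamma\;d(\partial_k\partial_l\chi).\]
Write $P=\sum_j\lambda_j\,a_j\otimes a_j$ with orthonormal $a_j$. By homogeneity, the $a_j$ can be chosen as measurable functions of $T_w^Ty/\sqrt\tau$. Since $T_ka=R_ae_k$, the matrix $D\Xi(y)$ is symmetric. Discarding the singular part of $D^2\chi$ gives
\begin{equation}\label{jac}
D\Xi(y)\ge\mathbb E\sum_j\lambda_j\,R_{a_j}S(w)R_{a_j}^T.
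\end{equation}
So $D\Xi$ is positive definite, $\Xi$ is injective, and Minkowski's determinant inequality yields
\[\det{}^{1/n}D\Xi(y)\ge\mathbb E\big[\tr P\,\det{}^{1/n}S(w)\big].\]

The mean of $\tr P$ over $y\in\Bn$ depends only on $\|w\|$; call it $k(\|w\|)$. Then $\mathbb E\,k(\|w\|)=\Delta H_1(0)=p\kappa$. In computing $k$, we may replace $H_L$ by its rotation mean $c\|v\|^p$ on $\R^i$. For $p\le2$, the Laplacian of this function is radially nonincreasing, and so are its Gaussian convolutions. Hence $k$ is nonincreasing. By Jensen's inequality and (\ref{ma}),
\[\Big(\frac{|\Xi(\operatorname{int}\Bn)|}{\omega_n}\Big)^{1/n}\ge\mathbb E\Big[k(\|w\|)e^{-\|w\|^2/2n}\cdot e^{\|x\|_g^2/2n}\Big]\ge\mathbb E\,k(\|w\|)=p\kappa.\]
The last inequality is the rearrangement inequality: the first factor is strictly decreasing in $\|w\|$, the second is strictly increasing in $\|x\|_g$, and these two variables have the same law.

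Suppose that equality holds. Then $\|x\|_g=\|w\|$ almost surely, so $\det S=1$. Moreover, $D^2\chi$ has no singular part and $\det D\Xi$ is constant. Equality in Minkowski's inequality gives
\[R_{a_j}S(w)R_{a_j}^T=D\Xi(y)/(p\kappa)\qquad\text{for all $j$ and almost all }(w,y).\]
Taking traces shows that $\Delta\chi$ is constant. So $D^2\chi$ is bounded and harmonic, hence constant, and $x=Sw$. For $y\ne0$, the vector $T_w^Ty/\sqrt\tau$ has a positive density on $\R^i$. Therefore the last identity holds with $a_1,a_2$ replaced by any fixed pair $a,a'$ in the essential range of $(a_1,a_2)$. It follows that $\Xi(y)=p\kappa\Sigma y$. Since the image of $\Xi$ has full volume in $(p\kappa/M_p(L))Y_g$, the assertion follows.
\end{proof}

\section{Proofs of the main results}

We first prove Theorem \ref{t3} and then derive Theorems \ref{t1} and \ref{t2} from it. If $\varrho$ is constant, then $Z_\varrho=\varrho^{1/p}M_p(L)\Bn$, and equality holds in (\ref{cent}).

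\begin{proof}[Proof of Theorem \ref{t3} in cases (A) and (B)]
For $f\in\mathcal F$ with bounded support, define $Z(f)$ using $H=H_L$, so that $h(Z(f),\cdot)^p=\Phi_f$. The bodies defined with the functions $H_j$ of Lemma \ref{ext} converge to $Z(f)$. Hence Theorem \ref{orl} holds for $H_L$ and all such $f$.

Apply it to the characteristic function of $\Omega=\{r<\varrho(\phi)^{1/(n+p)}\}$. This set has measure $\frac1n\int\varrho^{n/(n+p)}$, and $Z:=Z(1_\Omega)=(n+p)^{-1/p}Z_\varrho$. We obtain (\ref{cent}).

Assume now that equality holds. Then $1_\Omega$ minimizes $|Z(f)|$ among the functions $f\in\mathcal F$ with bounded support and the same integral. Define $G$ by (\ref{defG}) with $H=H_L$; here $N_\nu=p$. Formulas (\ref{var}) and (\ref{scale}) remain valid. The function $G$ is convex, $p$-homogeneous, and positive on $\mathcal C$. So minimality gives $\Omega=\{G<c\}$ for some $c$. By (\ref{stat}) and (\ref{scale}),
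\begin{equation}\label{crit}
-\int_\Omega\Gamma(u,G)\,dA=|Z|.
\end{equation}

Apply Proposition \ref{key} to $\Omega$ and $H_j$, and mark the resulting objects with the index $j$. For $\xi\ne0$, the map $A\mapsto A^T\xi$ sends $dA$ to a multiple of Lebesgue measure. Since $B\in L^2(\Omega)$ and $\nabla H_j\to\nabla H_L$ in $L^2_{\rm loc}$, the continuous functions
\[\xi\mapsto\int_\Omega B\,\nabla H_j(A^T\xi)\,dA,\qquad\xi\mapsto\int_\Omega A\,\nabla H_j(A^T\xi)\,dA\]
converge locally uniformly on $\R^n\setminus\{0\}$ to their counterparts for $H_L$. Also, $Z_j\to Z$, and surface area measures are weakly continuous. Thus $\int\Gamma(u,G_j)\to\int\Gamma(u,G)$. Now (\ref{keyineq}) and (\ref{crit}) imply
\begin{equation}\label{rem}
\int_{Z_j}\frac{\mathcal R_j}{m_j}\,dx\to0.
\end{equation}

By Lemma \ref{ext}(i), the bodies $\{\Phi_j\le1\}$ converge to a convex body with the origin in its interior. Let $x$ lie in a sufficiently small fixed ball about the origin. Then $\xi$ and $m_j$ are bounded, and $s$ stays in a compact subset of $(0,\infty)$, uniformly in $x$ and large $j$. Here we used $x\cdot\xi+z_j(x)s=1$.

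Near the apex, $u$ is bounded below. Hence there is $r_0>0$ such that $\|A^T\xi\|\le\frac12s\sqrt{2u}$ for $r<r_0$. By Lemma \ref{ext}(ii) and (\ref{left}),
\[\frac{\mathcal R_j(x)}{m_j}\ge c'\int_{\{r<r_0\}}\tr(\Pi\Lambda)\,dA\]
with $c'>0$ independent of $x$ and large $j$. So (\ref{rem}) forces $\tr(\Pi\Lambda)=0$ for $r<r_0$. But
\[\tr(\Pi\Lambda)=i\sum_{a<b}Y_{ab}^2-\sum_{a\le i}\|Ye_a\|^2\ge\sum_{a<b,\ b\ge3}Y_{ab}^2.\]
Hence $X_{ab}u=0$ there whenever $b\ge3$. These fields generate the Lie algebra of $\SO(n)$, so $u$ depends only on $r$ for $r<r_0$. Being bounded, $u$ equals a constant minus $r^2/2n$ there. By analyticity, the same holds throughout $\Omega$. Thus $\Omega$ is a ball, that is, $\varrho$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} in case (C)]
Put $q=n/(n+p)$. Let $\bar\varrho$ be the average of $\varrho$ over right translations by the rotations that fix $E_i$ pointwise. Then $Z:=Z_\varrho=Z_{\bar\varrho}$. Moreover, $\int\bar\varrho^{\,q}\ge\int\varrho^q$, with equality only if $\bar\varrho=\varrho$.

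We regard $\bar\varrho$ as a function of the frame $\phi|_{E_i}$. If $i=n$, choose the sign of $U_n$ so that $\det T_\theta=1$. For every $\theta$, the frame $\psi T_\theta$ is then uniformly distributed when $\psi\in\SO(n)$ is.

Let $g_\psi(\theta)=\bar\varrho(\psi T_\theta)$ and $Z_\psi=\psi Y_{g_\psi}$. Then $h(Z,\cdot)^p=\int h(Z_\psi,\cdot)^p\,d\psi$, and therefore $|Z|=\int V_p(Z,Z_\psi)\,d\psi$. By (\ref{mink}), Theorem \ref{cliff}, and Jensen's inequality,
\begin{align*}
|Z|^{p/n}\ge\int|Z_\psi|^{p/n}\,d\psi&\ge\omega_n^{p/n}M_p(L)^p\int\Big(\int g_\psi^q\,d\theta\Big)^{1/q}d\psi\\
&\ge\omega_n^{p/n}M_p(L)^p\Big(\int\bar\varrho^{\,q}\,d\phi\Big)^{1/q}.
\end{align*}
This proves (\ref{cent}).

If equality holds, then by continuity every $Z_\psi$ is homothetic to $Z$ and gives equality in Theorem \ref{cliff}. So $Z$ is an ellipsoid whose matrix commutes with $\psi\mathcal J\psi^{-1}$ for all $\psi$, where $\mathcal J=R_{a'}R_a^T$ is orthogonal and skew-symmetric. Since $n\ge3$, any unit vector is mapped to any unit vector orthogonal to it by one of these conjugates. Hence the matrix has only one eigenspace, and $Z$ is a ball. It follows that the matrices $\Sigma$ and $S$ of Theorem \ref{cliff} are scalar, so each $g_\psi$ is constant. Equality in Jensen's inequality shows that this constant does not depend on $\psi$. Thus $\varrho=\bar\varrho$ is constant.
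\end{proof}

The passage from a centroid inequality to a Sobolev inequality below follows Haddad, Jim\'enez, and Montenegro \cite{HJM}.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $F(\phi)=\int h(\phi L,\nabla f)^p\,dx$, interpreted as in the Definition when $f\in BV(\R^n)$. The function $F$ is continuous. It is positive, because a nonzero $f\in L^{p^*}$ cannot be constant in a direction.

Put $\varrho=F^{-(n+p)/p}$ and $I=\int F^{-n/p}\,d\phi=\mathcal E_{L,p}(f)^{-n}$. Then $\int\varrho F=\int\varrho^{n/(n+p)}=I$. By Fubini's theorem, (\ref{aniso}), and Theorem \ref{t3},
\[I=\int h(Z_\varrho,\nabla f)^p\,dx\ge\Big(\frac{|Z_\varrho|}{\omega_n}\Big)^{p/n}a_{n,p}^p\|f\|_{p^*}^p\ge I^{(n+p)/n}M_p(L)^pa_{n,p}^p\|f\|_{p^*}^p.\]
This is the inequality of Theorem \ref{t1}. If equality holds, then $\varrho$ is constant, $Z_\varrho$ is a ball, and $f$ is an extremal of (\ref{sob}). Conversely, these extremals are radial about a point. For them $F$ is constant, and equality holds.

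For Theorem \ref{t2}, define $\varrho$ and $I$ in the same way from $F(\phi)=V_p(K,\phi L)>0$. By (\ref{mink}) and Theorem \ref{t3},
\[I=V_p(K,Z_\varrho)\ge|K|^{(n-p)/n}\,\omega_n^{p/n}M_p(L)^p\,I^{(n+p)/n}.\]
Equality forces $Z_\varrho$ to be a centered ball, and $K$ to be a homothet of it (a dilate if $p>1$). Such bodies $K$ clearly give equality.
\end{proof}

We close with three remarks.

First, $\mathcal E_{L,p}(f)^p$ is superadditive in $h(L,\cdot)^p$ by the reverse Minkowski inequality, while $M_p(L)^p$ is additive. So the inequality of Theorem \ref{t1} extends to all $L^p$ sums of rotated symmetric planar bodies, whatever the dimension of the sum. For $p=1$, it extends to all Minkowski sums of symmetric bodies of dimension at most three. The zonoids of \cite{KS} are the sums of segments.

Second, the comparison with the affine energy proved in \cite{KS} does not survive. Let $p=2$ and suppose that $\int\nabla f\otimes\nabla f\,dx$ is a multiple of the identity. The normalized affine energy of $f$ then equals $\|\nabla f\|_2$. But $\mathcal E_{L,2}(f)/M_2(L)<\|\nabla f\|_2$ whenever $F$ is not constant. For such $f$, Theorem \ref{t1} is strictly stronger than the affine Sobolev inequality.

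Finally, the restrictions (A) and (B) enter the inequality only through the convexity of the solution of (\ref{epd}). Theorem \ref{orl} holds for every admissible integrand, in any number of variables. We have not been able to approximate a general $H_L$ by admissible integrands outside these two cases.

\end{document}
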